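\documentclass[12pt]{article}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{Convexity in thin rings and in the Bernoulli problems for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the free boundary in the exterior Bernoulli problem for the half Laplacian around a convex body is convex as soon as $\lambda^2r\ge C_d$, where $\lambda$ is the gradient parameter and $r$ is the radius in the interior ball condition. No lower bound on the curvature is assumed. This follows from a nonlocal Gabriel--Lewis theorem: for every $s\in(0,1)$, the $s$-harmonic potential of a thin convex ring has convex superlevel sets, which are concave with respect to Minkowski addition of rings. We also obtain an Urysohn type inequality, and convexity and uniqueness of the solutions of the interior problem that lie near the fixed boundary.
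\end{abstract}

\noindent\textbf{Keywords:} free boundary problems, fractional Laplacian, convex rings, quasiconcavity.

\noindent\textbf{AMS Subject Classification 2020:} 35R35, 35R11, 35E10.

\section{Introduction}

Let $d\ge2$ and $s\in(0,1)$. We consider the exterior Bernoulli problem for the fractional Laplacian.

\begin{problem}\label{ext}
For a convex body $K\subset\R^d$ and $\lambda>0$, find a bounded $C^1$ domain $\Omega\supset K$ and a continuous $u:\R^d\to[0,1]$ such that
\begin{equation}\label{ring}
(-\Delta)^su=0\ \text{ in }\Omega\setminus K,\qquad u=1\ \text{ in }K,\qquad u=0\ \text{ in }\Omega^c,
\end{equation}
and $\lim_{t\to0^+}t^{-s}u(z+t\nu)=\lambda$ at every $z\in\partial\Omega$, where $\nu$ is the inner unit normal at $z$.
\end{problem}

Here $(-\Delta)^sf(x)=c_{d,s}\,\mathrm{p.v.}\int(f(x)-f(z))|x-z|^{-d-2s}dz$, and a convex body is a compact convex set with interior points. We write $B_r(x)$ for open balls and $B_r=B_r(0)$. A function is \emph{quasiconcave} if its superlevel sets are convex. If $\partial K$ is $C^2$, then $r_K$ is the largest radius with which $K$ satisfies the uniform interior ball condition.

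The fractional Bernoulli problem goes back to \cite{CRS}. Its geometry was studied by Jarohs, Kulczycki and Salani, who proved the following.

\begin{thm}[\cite{JKS2,JKS3}]\label{known}
Let $s=1/2$ and let $\partial K$ be $C^2$. For each $\lambda>0$, Problem \ref{ext} has exactly one solution $(u_\lambda,\Omega_\lambda(K))$. The domain $\Omega_\lambda(K)$ is smooth, starshaped with respect to every point of $K$, and decreasing in $\lambda$.
\end{thm}

For the Laplacian, the fundamental geometric fact is that the free domain is convex; see \cite{AM,HS1}. Theorem \ref{known} leaves open whether this is so for the half Laplacian. Our first result gives a positive answer in a scale invariant range of $\lambda$.

\begin{thm}\label{half}
Let $s=1/2$. There is $C_d>0$, depending only on $d$, such that for every convex body $K$ with $C^2$ boundary and every $\lambda$ with $\lambda^2r_K\ge C_d$ the following hold.
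\begin{enumerate}[(i)]
\item $\Omega_\lambda(K)$ is convex and $u_\lambda$ is quasiconcave.
\item If $B$ is a closed ball with the same mean width as $K$, then the mean width of $\Omega_\lambda(K)$ is at most that of $\Omega_\lambda(B)$.
\end{enumerate}
\end{thm}

This is a consequence of a theorem on fixed domains. A \emph{convex ring} is a pair $(K,\Omega)$, where $K$ is a convex body and $\Omega\supset K$ is bounded, open and convex. Its \emph{potential} is the continuous solution of \eqref{ring}. The ring is \emph{$\eps$-thin with radius $R$} if
\begin{equation}\label{thin}
A+\overline B_R\subset K\subset\Omega\subset A+B_{(1+\eps)R}
\end{equation}
for some compact convex set $A$. Both boundaries may be polyhedral, and the width of the ring may vary by an arbitrarily large factor.

\begin{thm}\label{main}
There is $\eps=\eps(d,s)>0$ such that the following hold.
\begin{enumerate}[(i)]
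\item The potential $u$ of an $\eps$-thin convex ring is quasiconcave. For $0<t<1$, the set $\{u=t\}$ is a smooth hypersurface with positive principal curvatures.
\item Let $(K_0,\Omega_0)$, $(K_1,\Omega_1)$ be $\eps$-thin with the same radius. For $\tau\in[0,1]$, let $u_\tau$ be the potential of the ring $K_\tau=(1-\tau)K_0+\tau K_1$, $\Omega_\tau=(1-\tau)\Omega_0+\tau\Omega_1$. Then
$$
u_\tau((1-\tau)x_0+\tau x_1)\ge\min\{u_0(x_0),u_1(x_1)\}\qquad\text{for all }x_0,x_1\in\R^d.
$$
\end{enumerate}
\end{thm}

In the next two theorems, $\eps$ is this constant.

\begin{thm}\label{exterior}
\begin{enumerate}[(i)]
\item If $(K,K+B_{\lambda^{-1/s}})$ is $\eps$-thin and $(u,\Omega)$ solves Problem \ref{ext}, then $\Omega$ is convex and $u$ is quasiconcave.
\item Let $(K_0,\lambda_0)$, $(K_1,\lambda_1)$ satisfy the assumption of (i) with the same radius, and let $\Omega_0,\Omega_1$ be corresponding free domains. Define $\lambda_\tau$ by
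\begin{equation}\label{mean}
\lambda_\tau^{-1/s}=(1-\tau)\lambda_0^{-1/s}+\tau\lambda_1^{-1/s}.
\end{equation}
Then any free domain for $(K_\tau,\lambda_\tau)$ contains $(1-\tau)\Omega_0+\tau\Omega_1$.
\end{enumerate}
\end{thm}

In the interior problem the roles of the two sets are exchanged.

\begin{problem}\label{int}
For a bounded convex domain $\Omega$ and $\lambda>0$, find a set $K\subset\Omega$, which is the closure of an open set of class $C^1$, and a continuous $u:\R^d\to[0,1]$ satisfying \eqref{ring} and $\lim_{t\to0^+}t^{-s}(1-u(z+t\nu))=\lambda$ at every $z\in\partial K$, where $\nu$ is the outer unit normal at $z$.
\end{problem}

\begin{thm}\label{interior}
There is $\Lambda=\Lambda(d,s)$ with the following property. Let $A+B_{(1+\eps/2)R}\subset\Omega\subset A+B_{(1+\eps)R}$ with $A$ compact and convex, and let $\lambda>\Lambda R^{-s}$. Then Problem \ref{int} has at most one solution with $K\supset A+\overline B_R$, and for this solution $K$ is convex.
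\end{thm}

\begin{rem}
Theorems \ref{exterior}(i) and \ref{interior} apply to every convex set of class $C^1$ when $\lambda$ is large. Indeed, let $\partial K$ be $C^1$, let $\eps'>0$ and put $A=\{x:\overline B_R(x)\subset K\}$. For small $R$ we have $z+(1+\eps')R\nu\in A$ for all $z\in\partial K$, with $\nu$ the inner normal. Hence $A+\overline B_R\subset K\subset A+\overline B_{(1+\eps')R}$.
\end{rem}

\begin{rem}
We do not settle convexity for all $\lambda$. The range $\lambda^2r_K<C_d$ and bodies with sharp corners are not covered, and $\eps$ comes from a compactness argument. For existence we rely on Theorem \ref{known}; Theorems \ref{exterior} and \ref{interior} are statements about given solutions.
\end{rem}

For the Laplacian, Theorem \ref{main}(i) holds in all convex rings, by the work of Gabriel \cite{G} and Lewis \cite{L}. The classical counterparts of our Minkowski and Urysohn inequalities are in \cite{BS}, and those for the interior problem are in \cite{CT,HS2}. For the fractional Laplacian in rings, starshapedness of the superlevel sets was proved in \cite{JKS1}. The closest convexity results we know concern $s=1/2$: the case $\Omega=\R^d$ in \cite{NR}, and the interior problem for the \emph{spectral} half Laplacian in \cite{JKS2}. Both rest on quasiconcavity of the harmonic extension. This fails for \eqref{ring}, because near $\partial\Omega$ the superlevel sets of the extension look like exteriors of parabolic cylinders. Nor do classical convexity theorems always survive: the fractional ground state of a convex domain need not be log-concave \cite{DFGP}.

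Power concavity of the fractional torsion function was proved in \cite{Ku,LS,LSZ}. Our Lemma \ref{identity} is a level set version of the identity of Liu, Shi and Zhang \cite[Theorem 3.2]{LSZ}, with the same kind of affine vector field and integration by parts. In their identity all terms have one sign. In ours there is a term of the wrong sign, and the main work is to absorb it. Since the curvatures may be arbitrarily small, this term must be small \emph{relative to the good ones}. We prove this by a blow-up argument with a weight adapted to all scales. The result is a constant rank theorem, which we combine with the continuity method of \cite{CF,Ko}.

Section 2 contains known facts and three lemmas. The theorems are proved in Section 3.

\section{Preliminaries}

Put $L=(-\Delta)^s$, $k(z)=|z|^{-d-2s}$ and $L^1_s=L^1(\R^d,(1+|z|)^{-d-2s}dz)$. Constants $c,C>0$ depend only on $d$ and $s$ unless stated otherwise. A function $f\in L^1_s$ is \emph{$s$-harmonic} in an open set if $Lf=0$ there in the sense of distributions. Such functions are smooth in that set and satisfy the Poisson formula in balls \cite{BB}. Hence families of them that are bounded in $L^1_s$ are precompact in $C^\infty_{\rm loc}$. Averaging the Poisson formula over the radius gives
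\begin{equation}\label{mv}
f(\xi)\ge c\,r^{2s}\int_{\R^d}\frac{f(z)\,dz}{(r+|z-\xi|)^{d+2s}}\qquad\text{if $f\ge0$ is $s$-harmonic in }B_r(\xi).
\end{equation}
For $e\in\R^d$ and $\sigma\in\R$, translation invariance and scaling give
\begin{equation}\label{comm}
LE=(E+2s\sigma)L,\qquad\text{where }E=(e+\sigma z)\cdot\nabla .
\end{equation}

By the maximum principle, a solution of \eqref{ring} increases when $K$ or $\Omega$ is enlarged. Comparison with dilations then shows that the potential of a convex ring depends continuously on the ring, from the Hausdorff metric to the uniform norm. We write $D=\Omega\setminus K$ and $\delta(z)=\dist(z,\partial D)$. In $D$ we have $0<u<1$.

\begin{prop}\label{bdry}
Let $(K_\tau,\Omega_\tau)$, $\tau\in[0,1]$, be a smooth family of convex rings with $C^\infty$ boundaries. Then $u_\tau/\delta^s$ in a collar of $\partial\Omega_\tau$, and $(1-u_\tau)/\delta^s$ in a collar of $\partial K_\tau$, are bounded in $C^3$ and bounded away from zero. The bounds and the width of the collars are independent of $\tau$.
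\end{prop}

\begin{proof}
The $C^3$ bound is the boundary Schauder estimate \cite[Theorem 1.4]{AR}. The lower bound follows from the Poisson formula in interior tangent balls.
\end{proof}

Fix $\chi_m\in C_c^\infty(0,1)$ with $0\le\chi_m\uparrow1$ and $\chi_m=1$ on $[\frac1m,1-\frac1m]$. For the potential $u$ of a convex ring put $u_m=\int_0^u\chi_m(t)\,dt$. Then $u_m\in C_c^\infty(\R^d)$ and $u_m\to u$ uniformly.

\begin{lemma}\label{star}
Let $u$ be the potential of a convex ring and let $B_r(p)\subset K$. Then $u\in W^{1,1}(\R^d)$, $\nabla u=0$ a.e.\ outside $D$, and $Q:=(p-z)\cdot\nabla u\ge r|\nabla u|>0$ in $D$.
\end{lemma}

\begin{proof}
As in \cite{JKS1}, comparison with dilations about $q\in K$ gives $(q-z)\cdot\nabla u\ge0$ in $D$. Letting $q$ range over $B_r(p)$ we get $Q\ge r|\nabla u|$. Thus $r\int_D\chi_m(u)|\nabla u|\le\int(p-z)\cdot\nabla u_m=d\int u_m$, and so $\nabla u_m\to\mathbf 1_D\nabla u$ in $L^1$. By \eqref{comm}, $Q$ is $s$-harmonic in $D$. By \eqref{mv}, it is positive there.
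\end{proof}

\begin{lemma}\label{oneD}
Let $I\subset\R$ be a bounded open interval or an open half-line, and let $P(t)=\prod_{a\in\partial I}|t-a|$. The functions $f\in L^1_s(\R)$ that vanish outside $I$ and are $s$-harmonic in $I$ are exactly the functions $(a+bt)P^{s-1}\mathbf 1_I$, $a,b\in\R$.
\end{lemma}

\begin{proof}
These functions are the combinations of the two Martin kernels of $I$, so it suffices to show that the space has dimension at most two. By the Kelvin transform, which preserves $L^1_s$, we may take $I=(-1,1)$. The map $q\mapsto L((1-t^2)_+^sq)|_I$ sends polynomials to polynomials without raising the degree \cite{D}. It is injective by the maximum principle, hence bijective. If $q(\pm1)=0$, then $\varphi=(1-t^2)^s_+q$ is the limit of a sequence in $C_c^\infty(I)$ that is bounded in $C^{1,s}(\R)$. As $1+s>2s$, we get $\int_If\,L\varphi=0$. So $f$ is orthogonal to a fixed subspace of codimension two in the polynomials. The Weierstrass theorem completes the proof.
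\end{proof}

We now describe a point where a level set has a vanishing curvature. Let $u$ be a quasiconcave potential and let $B_1(p)\subset K$. Suppose that $0\in D$ and that
\begin{equation}\label{deg}
e\cdot\nabla u(0)=0,\qquad D^2u(0)(e,e)=0\qquad\text{for some unit vector }e.
\end{equation}
Since $D^2u\le0$ on $(\nabla u)^\perp$, we have $D^2u(0)e=-\sigma\nabla u(0)$ for some $\sigma\in\R$. In $D$ define
\begin{gather*}
X=e+\sigma z,\qquad Z=z-p,\qquad w=X\cdot\nabla u,\qquad Q=-Z\cdot\nabla u,\qquad j=w/Q,\\
Y=X+jZ,\qquad H=w^2/Q,\qquad \Xi=-D^2u(Y,Y).
\end{gather*}
We extend $w,Q,H,\Xi$ by zero. By \eqref{comm}, $w$ is $s$-harmonic in $D$, and the choice of $\sigma$ gives
\begin{equation}\label{vanish}
w(0)=0,\qquad\nabla w(0)=0.
\end{equation}
Moreover $w\not\equiv0$, since the flow line of $X$ through $0$ is unbounded and $u$ cannot be constant on it. Since $Y\perp\nabla u$, we have $\Xi\ge0$. For a vector $T\perp\nabla u$ one computes $Q\,T\cdot\nabla j=D^2u(Y,T)$. The Cauchy--Schwarz inequality for $-D^2u$ on $(\nabla u)^\perp$ therefore yields
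\begin{equation}\label{CS}
(Q\,T\cdot\nabla j)^2\le\Xi\,|D^2u(T,T)|.
\end{equation}

\begin{lemma}\label{identity}
In this situation $\int H(1+|z|^{-1})k\,dz<\infty$ and
\begin{equation}\label{id}
\int\big(\Xi+(1+2s)H\big)k\,dz=(d+2s)\int H\,\frac{p\cdot z}{|z|^2}\,k\,dz .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{star}, $H\le|X|^2|\nabla u|\in L^1$. By \eqref{vanish}, $H=O(|z|^4)$ near $0$. This gives the first claim. Also $\Xi=O(|z|^2)$, because $\Xi\ge0$ and $\Xi(0)=0$.

From $\nabla H=2j\nabla w-j^2\nabla Q$ we get
$$
Z\cdot\nabla H=2jD^2u(X,Z)+j^2D^2u(Z,Z)-2\sigma w-H.
$$
With $E=X\cdot\nabla$, it follows that $(E^2+\sigma E)u=D^2u(X,X)+2\sigma w=-\Xi-H-Z\cdot\nabla H$ in $D$. Since $QH=w^2$, the chain rule gives
$$
F_m:=(E^2+\sigma E)u_m=-\chi_m(u)(\Xi+H)-Z\cdot\nabla(\chi_m(u)H)\qquad\text{in }\R^d.
$$
For large $m$, the function $u_m-u$ is constant in a fixed neighbourhood of $0$, and it tends to zero uniformly. Hence $Lu_m\to0$ in $C^2$ near $0$, and \eqref{comm} gives $-c_{d,s}\int F_mk=LF_m(0)\to0$. Integrate by parts, use $\operatorname{div}(Zk)=\big((d+2s)\frac{p\cdot z}{|z|^2}-2s\big)k$, and let $m\to\infty$.
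\end{proof}

\section{Proofs of the main results}

The core of the paper is the following constant rank theorem.

\begin{prop}\label{rank}
There is $\eps=\eps(d,s)>0$ such that, if the potential of an $\eps$-thin convex ring is quasiconcave, then its level sets in $D$ have positive principal curvatures.
\end{prop}

We argue by contradiction and need three auxiliary lemmas. Until the proof of the proposition is complete, $u$ is a quasiconcave potential of an $\eps$-thin ring, $\eps$ is small, and \eqref{deg} holds at $0\in D$.

We dilate so that $h(0)=1$, where $h(y)=\dist(y,K)+\dist(y,\Omega^c)$. By \eqref{thin}, $h\le\eps R$ in $D$, so $R\ge1/\eps$. Let $\pi$ be the projection onto $A$ and let $q$ be the point of $K$ nearest to $0$. Since $K$ contains $q$ and $B_R(\pi q)$, the point $p=q+(\pi q-q)/R$ satisfies
$$
B_1(p)\subset K,\qquad|p|\le3 .
$$
We use this $p$ in Lemma \ref{identity}. Put $r_*=3(d+2s)/s$. The part of the right side of \eqref{id} with $|z|\ge r_*$ is absorbed by the left side. Therefore
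\begin{equation}\label{balance}
\int G\,dz\le C\int_{B_{r_*}}\frac{H\,dz}{|z|^{d+1+2s}},\qquad\text{where }G=\Big(\Xi+H+\frac H{|z|}\Big)k,\quad 0<\int G\,dz<\infty .
\end{equation}
We shall prove the opposite inequality with an arbitrarily large constant.

First we record that the ring is almost flat. Let $S$ be one of the convex sets $K$, $\overline\Omega$, $\{u\ge t\}$, and let $\nu$ be the inner unit normal of a supporting hyperplane at $z\in\partial S$. From $B_R(\pi z)\subset S$ we get $R\le\nu\cdot(\pi z-z)\le|\pi z-z|\le(1+\eps)R$. So $|\nu-n(z)|\le\sqrt{2\eps}$, where $n(z)=(\pi z-z)/|\pi z-z|$. The map $n$ is $1/R$-Lipschitz outside $A+B_R$. After a rotation $n(0)=e_d$, and
\begin{equation}\label{flat}
|\nu-e_d|\le\sqrt{2\eps}+\eps|z| .
\end{equation}
Consequently, if $q\in\partial S$, $|q|,|z|\le M$ and $\theta=\sqrt{2\eps}+3\eps M$, then
\begin{equation}\label{cone}
z\in S\ \Rightarrow\ z_d-q_d\ge-\theta|z-q|,\qquad z\notin S\ \Rightarrow\ z_d-q_d\le\theta|z-q| .
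\end{equation}
(For the second implication, apply \eqref{flat} at the point of $S$ nearest to $z$.) In particular, for small $\eps$ we have $1/2\le h\le2$ in $D\cap B_{3r_*}$.

For $y\in D$ put $v=u$ if $\dist(y,\Omega^c)\le\dist(y,K)$, and $v=1-u$ otherwise. For $r\ge\delta(y)$ let
$$
\mu_y(r)=\operatorname*{osc}_{\overline B_r(y)}u=\max_{\overline B_r(y)}v .
$$
The next estimates are of the type proved by Bogdan \cite{B} in Lipschitz domains. Convexity shortens the proof.

\begin{lemma}\label{growth}
There is $\gamma=\gamma(d,s)\in(0,s]$ such that for $y\in D\cap B_{3r_*}$ and $\delta(y)\le r\le r'$:
\begin{enumerate}[(i)]
\item $\int_{B_{2r}(y)}v\ge c\,r^d\mu_y(r)$ if $r\le4$;
\item $\mu_y(r')\le C(r'/r)^{2s-\gamma}\mu_y(r)$;
\item $\mu_y(r)\le C(r/r')^{\gamma}\mu_y(r')$ if $r'\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|q|\le4r_*$ and $r\le4$. Suppose that a set contains $q$ and is either a convex set containing $B_1(p)$ or the complement of a convex set. Then it contains a ball of radius $cr$ inside $B_r(q)$. Applying this to $\{v\ge v(q)\}$, where $q$ is a maximum point of $v$ in $\overline B_r(y)$, we get (i).

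(ii) We have $\mu_y(r)=1$ for $r\ge2$, and $\{v=1\}$ is at distance at least $1/4$ from $y$. Let $r\le2$. The observation above, applied to $\{v\ge v(y)\}$, gives a ball $B_{cr}(\xi)\subset D\cap B_r(y)$. Put $a(r)=r^{-2s}\mu_y(r)$. By \eqref{mv} and (i),
$$
a(r)\ge r^{-2s}v(\xi)\ge c\sum_{i\ge0,\ 2^ir\le4}a(2^ir)\ge c\sum_{i\ge0}a(2^ir).
$$
The inequality between the outer terms is trivial for $r>2$. So the tails of the last series decrease geometrically, which gives (ii).

(iii) It suffices to find $\Gamma\ge8$ and $\kappa\in(0,\frac12)$ such that $\mu_y(r)\le(1-\kappa)M$, where $M=\mu_y(\Gamma r)$, whenever $\Gamma r\le1$. Suppose this inequality fails. Take a cutoff $0\le\psi\le1$, supported in $B_{2r}(y)$, equal to $1$ on $B_r(y)$, with $|L\psi|\le Cr^{-2s}$. The maximum of $g=v+\kappa M\psi$ over $\overline B_{\Gamma r}(y)$ exceeds $M$, so it is attained at some $z\in D\cap B_{2r}(y)$. We have $g\le M/2$ on $\{v=0\}\cap B_{2r}(y)$, a set of measure at least $cr^d$. Estimating the integral outside $B_{\Gamma r}(y)$ by (ii), we obtain
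$$
C\kappa Mr^{-2s}\ge Lg(z)\ge cMr^{-2s}-CM(\Gamma r)^{-2s}.
$$
This is false for large $\Gamma$ and small $\kappa$.
\end{proof}

We can now define the weight. Put $\eta=\gamma/2$ and $\hat u=\min\{u,1-u\}$. For $y\in D\cap B_{2r_*}$ and $z\in D$ write
$$
\rho=\delta(y),\qquad\mu=\mu_y(\rho),\qquad\beta=\rho+|y|,\qquad\ell=\rho+|z-y|,
$$
$$
\vartheta=\min\Big\{1,\frac{\hat u(z)}{\mu}\Big\}^{1/2},\qquad
\omega(y,z)=\Big(\frac{\rho}{\min\{\ell,\beta\}}\Big)^{d-1}\Big(\frac\rho\ell\Big)^{\eta}\vartheta .
$$

\begin{lemma}\label{weight}
For every $z\in D$ we have $\int_{D\cap B_{2r_*}}\omega(y,z)\,\delta(y)^{-d}dy\le C$.
\end{lemma}

\begin{proof}
Note that $\delta(z)\le\ell$. If $\ell\le1$, Lemma \ref{growth} gives
$$
\hat u(z)\le\mu_z(\delta(z))\le C\Big(\frac{\delta(z)}\ell\Big)^\gamma\mu_y(2\ell)\le C\Big(\frac{\delta(z)}\ell\Big)^\gamma\Big(\frac\ell\rho\Big)^{2}\mu .
$$
Also $\vartheta\le(\hat u(z)/\mu)^{\eta/4}$. With $m=\min\{\ell,\beta\}$ we thus have
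$$
\omega\le C(\rho/m)^{d-1}(\rho/\ell)^{\eta/2}b(\ell),\qquad
b(\ell)=\begin{cases}(\delta(z)/\ell)^{\gamma\eta/4},&\ell\le1,\\ 1,&\ell>1.\end{cases}
$$
Split the integral according to the dyadic sizes of $\rho\le m\le\ell$. Each piece lies in $B_{2m}(z)\cup B_{2m}(0)$, within distance $2\rho$ of one of two convex surfaces. So its volume is at most $C\rho m^{d-1}$, and it contributes at most $C(\rho/\ell)^{\eta/2}b(\ell)$. Summation over $\rho$ and $m$ gives $Cb(\ell)$. The sum of $b(\ell)$ over dyadic $\ell\in[\delta(z),1]$ is bounded. Since $|y|\le2r_*$, only a bounded number of dyadic sizes $\ell>1$ occur.
\end{proof}

\begin{lemma}\label{blowup}
For $y\in D\cap B_{2r_*}$ put
$$
\cE(y)=\int_{B_{\rho/2}(y)}\frac{H\,dz}{|z|^{d+1+2s}},\qquad\cI(y)=\int_D\omega(y,z)G(z)\,dz .
$$
For every $\kappa>0$ there is $\eps_0=\eps_0(d,s,\kappa)>0$ such that $\cE(y)\le\kappa\,\cI(y)$ whenever $\eps\le\eps_0$.
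\end{lemma}

\begin{proof}
Take any sequence of normalized rings with $\eps\to0$, together with vectors $e$ and points $y$. We omit the index and pass to subsequences freely. It suffices to show that $\cE/\cI\to0$ along a subsequence. Note that $0<\cI<\infty$ and $\rho\le1$.

Let $z=y+\rho\zeta$ and $N^2=\cI\beta^{d+1+2s}\rho^{-d-1}\mu$. Put $u_*=0$ if $v=u$, and $u_*=1$ otherwise. Define the following functions of $\zeta$:
$$
\tilde u=\frac{u-u_*}\mu,\qquad\tilde w=\frac wN,\qquad\tilde Q=\frac{\rho Q}\mu=(p-z)\cdot\nabla\tilde u,\qquad\tilde\Xi=\frac{\mu\,\Xi}{N^2}.
$$
A change of variables gives
\begin{equation}\label{scaled}
\int\omega\,\frac{\tilde w^2}{\tilde Q}\Big(\frac\beta{|z|}\Big)^{d+1+2s}d\zeta\le1,\qquad
\int\omega\,\tilde\Xi\,\Big(\frac\beta{|z|}\Big)^{d+2s}d\zeta\le\frac\rho\beta\le1,
\end{equation}
where the integrals are over the rescaled ring, and
\begin{equation}\label{ratio}
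\frac\cE\cI=\int_{B_{1/2}}\frac{\tilde w^2}{\tilde Q}\Big(\frac\beta{|z|}\Big)^{d+1+2s}d\zeta .
\end{equation}

\emph{Step 1: the limit of $\tilde u$.} By \eqref{cone}, the rescaled rings converge locally to $\Sigma=\{\zeta_d\in I\}$. Here $I\supset(-1,1)$ is a half-line if $\rho\to0$, and a bounded interval otherwise. By Lemma \ref{growth}(ii), $|\tilde u|\le C(1+|\zeta|)^{2s-\gamma}$. Hence $\tilde u\to U$ in $C^\infty_{\rm loc}(\Sigma)$ and in $L^1_s$. The limit is locally bounded, $s$-harmonic in $\Sigma$, and constant on each component of $\Sigma^c$. By \eqref{flat} it is a nondecreasing function of $\zeta_d$ alone. By Lemma \ref{growth}(i) it is not zero, while it vanishes on one component of $\Sigma^c$.

Let $V$ be a primitive of $P^{s-1}\mathbf 1_I$, with $P$ as in Lemma \ref{oneD}. It is $s$-harmonic in $I$. For a half-line this is classical. For a bounded interval, $LV$ is constant in $I$ and odd about the midpoint. For suitable constants $c_1,c_2$, the function $U-c_1V-c_2$ vanishes outside $I$ and is locally bounded. Lemma \ref{oneD} then shows that $U$ is an affine function of $V$. Thus $U$ is continuous and
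$$
U'=c_0P^{s-1}\ \text{ in }I,\qquad c_0>0 .
$$
It follows that $\tilde Q$ converges in $C^\infty_{\rm loc}(\Sigma)$ to a function $Q_\infty(\zeta_d)$ with $U'\le Q_\infty\le CU'$. Moreover,
\begin{equation}\label{hat}
\hat u/\mu\to\hat U:=\min_{a\in\partial I}|U-U(a)|\qquad\text{locally uniformly in }\R^d .
\end{equation}
Here we use that $\mu\to0$ if $\rho\to0$, by Lemma \ref{growth}(iii). The convergence is uniform across $\partial\Sigma$ because $U$ is continuous and $\tilde u$ is eventually monotone in $\zeta_d$ on each ball.

\emph{Step 2: the limit of $\tilde w$.} We have $w^2=HQ\le(3+|z|)H|\nabla u|\le3G|z|^{d+1+2s}|\nabla u|$. So for every measurable $F\subset D$,
$$
\Big(\int_F|w|\Big)^2\le3\,\cI\int_F\frac{|z|^{d+1+2s}}{\omega}|\nabla u|\,dz .
$$
Let $M\ge1$. In $B_{M\rho}(y)$ we have $\ell\le2M\rho$, $|z|\le2\max\{\ell,\beta\}$ and $\max\{\ell,\beta\}\le2M\beta$. Since $\max\{\ell,\beta\}\min\{\ell,\beta\}=\ell\beta$, this gives
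$$
|z|^{d+1+2s}/\omega\le C\beta^{d+1+2s}M^{d+1+2s+\eta}/\vartheta .
$$
The level sets of $u$ are convex surfaces, so their area in $B_{M\rho}(y)$ is at most $C(M\rho)^{d-1}$. By the coarea formula, for $0<t<1$,
$$
\int_{D\cap B_{M\rho}(y)}\frac{|\nabla u|}\vartheta\le C(M\rho)^{d-1}\mu_y(M\rho),\qquad
\int_{D\cap B_{M\rho}(y)\cap\{\hat u<t\mu\}}\frac{|\nabla u|}\vartheta\le C(M\rho)^{d-1}\mu\sqrt t .
$$
Using $\mu_y(M\rho)\le CM^{2s-\gamma}\mu$ and the definition of $N$, we arrive at
$$
\int_{B_M}|\tilde w|\le CM^{d+2s-\gamma/4},\qquad\int_{B_M\cap\{\hat u<t\mu\}}|\tilde w|\le C_M\,t^{1/4}.
$$
By the first bound, $\tilde w$ is bounded in $L^1_s$ with uniformly small tails. By the second bound and \eqref{hat}, no mass concentrates on $\partial\Sigma$. Therefore $\tilde w\to W$ in $C^\infty_{\rm loc}(\Sigma)$ and in $L^1_s$, where $W$ is $s$-harmonic in $\Sigma$ and zero outside.

\emph{Step 3: $W$ is one-dimensional.} For $i<d$ let $T=e_i-(\partial_i\tilde u/\partial_d\tilde u)e_d$. Inequality \eqref{CS} becomes
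$$
\big(\tilde Q\,T\cdot\nabla(\tilde w/\tilde Q)\big)^2\le\tilde\Xi\,|D^2\tilde u(T,T)| .
$$
On a compact subset of $\Sigma$, both $\omega$ and $\beta/|z|$ are bounded below, so $\tilde\Xi$ is bounded in $L^1$ by \eqref{scaled}. On the same set, $T\to e_i$ and $D^2\tilde u(T,T)\to\partial_{ii}U=0$ uniformly. Hence $\partial_i(W/Q_\infty)=0$, and $W$ depends only on $\zeta_d$. By Lemma \ref{oneD},
$$
W=(a+b\zeta_d)U'(\zeta_d)\quad\text{in }\Sigma .
$$

\emph{Step 4: $W=0$.} Let $\zeta^0=-y/\rho$ be the rescaled position of the origin.

Suppose that $|\zeta^0|\to\infty$. Then $\rho\to0$, the set $\Sigma$ is a half-space, and $\beta/|z|\to1$. By \eqref{scaled} and Fatou's lemma,
$$
\int_\Sigma\frac{\min\{1,\hat U\}^{1/2}}{(1+|\zeta|)^{d-1+\eta}}\,(a+b\zeta_d)^2\,U'\,d\zeta<\infty .
$$
If $(a,b)\ne(0,0)$, then far out in a cone the integrand is at least a positive multiple of $|\zeta|^{s-\eta-d}$. Since $\eta<s$, this is impossible.

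Suppose that $\zeta^0\to\zeta^*\in\Sigma$. By \eqref{vanish}, $W$ and $\nabla W$ vanish at $\zeta^*$, so $a=b=0$.

Finally, suppose that $\zeta^0\to\zeta^*\in\partial\Sigma$. Let $x=\dist(\zeta,\partial\Sigma)$. Since $\beta/|z|\ge1/|\zeta-\zeta^0|$, we obtain from \eqref{scaled} and Fatou's lemma that
$$
\int_{\Sigma\cap B_1(\zeta^*)}\frac{x^{s/2}\,(a+b\zeta_d)^2\,x^{s-1}}{|\zeta-\zeta^*|^{d+1+2s}}\,d\zeta<\infty .
$$
If $(a,b)\ne(0,0)$, then $|a+b\zeta_d|$ is at least a positive multiple of $x$ near $\zeta^*$. In a cone with vertex $\zeta^*$, the integrand is then at least a positive multiple of $|\zeta-\zeta^*|^{-d-s/2}$. This is again impossible.

\emph{Step 5: conclusion.} We now know that $\tilde w\to0$ in $C^2(\overline B_{3/4})$, where $\tilde Q$ is bounded below. Also $\beta/|z|=(1+|\zeta^0|)/|\zeta-\zeta^0|$. If $|\zeta^0|\ge3/4$, this quotient is bounded on $B_{1/2}$. If $|\zeta^0|<3/4$, then \eqref{vanish} gives $|\tilde w|\le o(1)|\zeta-\zeta^0|^2$ on $B_{1/2}$, and $|\zeta|^{3-2s-d}$ is locally integrable. In both cases \eqref{ratio} tends to zero.
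\end{proof}

\begin{proof}[Proof of Proposition \ref{rank}]
Let $z\in D\cap B_{r_*}$ and $|y-z|<\delta(z)/3$. Then $y\in D\cap B_{2r_*}$, $z\in B_{\delta(y)/2}(y)$, and $\delta(y)$ is comparable to $\delta(z)$. Fubini's theorem, \eqref{balance}, and Lemmas \ref{blowup} and \ref{weight} therefore give
$$
\int G\le C\int_{D\cap B_{2r_*}}\cE(y)\frac{dy}{\delta(y)^d}\le C\kappa\int_{D\cap B_{2r_*}}\cI(y)\frac{dy}{\delta(y)^d}\le C\kappa\int G .
$$
Since $0<\int G<\infty$, this is a contradiction when $\kappa$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\eps$ so that Proposition \ref{rank} holds in dimensions $d$ and $d+1$.

(i) Assume first that $\partial K$ and $\partial\Omega$ are smooth and have positive curvatures. Join $(\overline B_R,B_{(1+\eps)R})$ to $(K,\Omega)$ by Minkowski combinations. This is a smooth family of $\eps$-thin rings with positively curved boundaries. Let $J$ be the set of $\tau$ for which all level sets of $u_\tau$ in the ring have positive curvatures. By symmetry and Lemma \ref{star}, $0\in J$. For $\tau\in J$, the function $u_\tau$ is quasiconcave, since its level sets are closed starshaped hypersurfaces of positive curvature. So $J$ is closed, by Proposition \ref{rank} and the continuity of potentials.

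By Proposition \ref{bdry}, $u_\tau^{1/s}$ near $\partial\Omega_\tau$ and $(1-u_\tau)^{1/s}$ near $\partial K_\tau$ are uniformly $C^3$, with gradients bounded away from zero. Hence the level sets have positive curvatures in collars of fixed width, for all $\tau$. Away from the boundary, $u_\tau$ depends continuously on $\tau$ in $C^2$ and has no critical points. Thus $J$ is open, and $1\in J$.

In general, approximate $K$ from outside and $\Omega$ from inside by smooth, positively curved convex sets \cite{S}. This preserves \eqref{thin}, so $u$ is quasiconcave. Lemma \ref{star} and Proposition \ref{rank} give the remaining assertions.

(ii) Let $A_0,A_1$ be the sets in \eqref{thin}, and choose $r>0$ with $K_i+B_r\subset\Omega_i$. For $N>0$ and $S_0,S_1\subset\R^d$, write $[S_0,S_1]=\conv(S_0\times\{0\}\cup S_1\times\{N\})$. In $\R^{d+1}$ put
$$
K^N=\conv\big(([A_0,A_1]+\overline B_R)\cup[K_0,K_1]\big),\qquad
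\Omega^N=\operatorname{int}\conv\big((K^N+B_r)\cup[\Omega_0,\Omega_1]\big).
$$
This ring is $\eps$-thin, so its potential $u^N$ is quasiconcave by (i). We claim that $u^N(x,\tau N)\to u_\tau(x)$ as $N\to\infty$, for $0<\tau<1$. It then follows that the continuous function $(x,\tau)\mapsto u_\tau(x)$ is quasiconcave on $\R^d\times[0,1]$, which is (ii).

To prove the claim, assume $0\in\operatorname{int}K_\tau$ and $2\Omega_\tau\subset B_{R'}$, and fix $\theta\in(\frac12,1)$ and $M>0$. The sections of $K^N$ and $\Omega^N$ at heights $\tau N+t$, $|t|\le M$, converge uniformly to $K_\tau$ and $\Omega_\tau$. Indeed, their support functions differ from those of $K_\tau$ and $\Omega_\tau$ by $O(1/N)$. Let $\psi\ge0$ be smooth, with $\psi(0)=0$ and $\psi=1$ outside $(-1,1)$. Since $L(R'^2-|x|^2)^s_+$ is a positive constant in $B_{R'}$, the function
$$
b(x,t)=\psi(t/M)+CM^{-2s}(R'^2-|x|^2)_+^s
$$
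satisfies $Lb\ge0$ for $|x|<R'$, if $C$ is large. For large $N$, the maximum principle in the slab $|t|<M$ gives
$$
u_\tau(x/\theta)-b(x,t)\le u^N(x,\tau N+t)\le u_\tau(\theta x)+b(x,t).
$$
Take $t=0$, and let first $N\to\infty$, then $M\to\infty$ and $\theta\to1$.
\end{proof}

We turn to the free boundary problems, where we follow the classical scheme of \cite{BS,CT,HS1}. Call a convex ring $(K',\Omega')$ a \emph{$\lambda$-subsolution} if its potential $u'$ satisfies $\liminf_{t\to0^+}t^{-s}u'(z+t\nu)\ge\lambda$ whenever $\nu$ is the inner unit normal of a supporting hyperplane at $z\in\partial\Omega'$.

\begin{lemma}\label{sub}
\begin{enumerate}[(i)]
\item If $(u,\Omega)$ solves Problem \ref{ext} and $(K',\Omega')$ is a $\lambda$-subsolution with $K'\subset K$, then $\Omega'\subset\Omega$.
\item If $(K_i,\Omega_i)$, $i=0,1$, are $\lambda_i$-subsolutions and are $\eps$-thin with the same radius, then $(K_\tau,\Omega_\tau)$ is a $\lambda_\tau$-subsolution, with $\lambda_\tau$ as in \eqref{mean}.
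\end{enumerate}
\end{lemma}

\begin{proof}
(i) Assume $0\in\operatorname{int}K'$, and let $\theta\le1$ be maximal with $\theta\Omega'\subset\Omega$. If $\theta<1$, there is $z\in\partial\Omega'$ with $\theta z\in\partial\Omega$. The tangent hyperplane of $\Omega$ at $\theta z$ supports $\theta\Omega'$. Since $u'(\cdot/\theta)\le u$, we get $\theta^{-s}\lambda\le\lambda$, a contradiction.

(ii) A point $z\in\partial\Omega_\tau$ with normal $\nu$ equals $(1-\tau)z_0+\tau z_1$, where $z_i\in\partial\Omega_i$ have the same normal. Apply Theorem \ref{main}(ii) to $x_i=z_i+t\lambda_i^{-1/s}\nu$. This gives $u_\tau(z+t\lambda_\tau^{-1/s}\nu)\ge(1+o(1))t^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exterior}]
For a unit vector $e$, let $a=\sup_\Omega x\cdot e$ and $g=a-\max_Kx\cdot e$. The maximum principle gives $u\le g^{-s}(a-x\cdot e)_+^s$. At a point of $\partial\Omega$ where $x\cdot e=a$, this yields $\lambda\le g^{-s}$. Hence $\Omega':=\conv\Omega\subset K+B_{\lambda^{-1/s}}$. So $(K,\Omega')$ is $\eps$-thin, and its potential $u'\ge u$ is quasiconcave.

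Let $z\in\partial\Omega'$, and take a supporting hyperplane at $z$ with inner normal $\nu$. Then $z$ is a convex combination of finitely many points $z_i\in\partial\Omega$ in this hyperplane, and $\nu$ is the normal of $\Omega$ at each $z_i$. Therefore
$$
u'(z+t\nu)\ge\min_iu(z_i+t\nu)=(\lambda+o(1))t^s .
$$
So $(K,\Omega')$ is a $\lambda$-subsolution, and $\Omega'=\Omega$ by Lemma \ref{sub}(i). This proves (i). Part (ii) follows from (i) and Lemma \ref{sub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
We have $K=A+\overline B_{r_K}$ with $A=\{x:\overline B_{r_K}(x)\subset K\}$. So (i) follows from Theorem \ref{exterior}, with $C_d=1/\eps$.

For (ii), centre $B$ at the origin and let $\theta>1$. By Hadwiger's theorem \cite[Section 3.3]{S}, some Minkowski mean $K'$ of finitely many rotations of $K$ lies in $\theta B$. Let $\Omega'$ be the same mean of the rotations of $\Omega_\lambda(K)$. It has the same mean width as $\Omega_\lambda(K)$. By Lemma \ref{sub}(ii) and induction, $(K',\Omega')$ is a $\lambda$-subsolution. Lemma \ref{sub}(i), scaling and Theorem \ref{known} give
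$$
\Omega'\subset\Omega_\lambda(\theta B)=\theta\,\Omega_{\sqrt\theta\lambda}(B)\subset\theta\,\Omega_\lambda(B).
$$
Compare the mean widths and let $\theta\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interior}]
By Proposition \ref{bdry}, the potential $b$ of $(\overline B_1,B_{1+\eps/2})$ satisfies $1-b\le\Lambda(|x|-1)_+^s$ for some $\Lambda=\Lambda(d,s)$. Put $\lambda_0=\Lambda R^{-s}$, $\lambda_1=\lambda$ and $K_0=A+\overline B_R$. Let $(u,K)$ and $(u',K')$ be solutions, possibly equal, with $K_0\subset K\cap K'$. Put $K_1=\conv K'$. The rings $(K_\tau,\Omega)$ are $\eps$-thin with radius $R$. Let $u_\tau$ be their potentials. We claim that
\begin{equation}\label{intsub}
1-u_\tau(z+t\nu)\le(\lambda_\tau+o(1))t^s\qquad\text{as }t\to0^+
\end{equation}
whenever $\nu$ is the outer unit normal of a supporting hyperplane at $z\in\partial K_\tau$.

For $\tau=0$, we have $a:=z-R\nu\in A$ and $u_0\ge b((\cdot-a)/R)$, which gives \eqref{intsub}. For $\tau=1$, write $z$ as a convex combination of points of $\partial K'$ with normal $\nu$, and use that $u_1\ge u'$ is quasiconcave. For $0<\tau<1$, use Theorem \ref{main}(ii) exactly as in Lemma \ref{sub}(ii).

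Let $\tau\le1$ be maximal with $K_\tau\subset K$. If $\tau<1$, there is $z\in\partial K_\tau\cap\partial K$, and the tangent hyperplane of $K$ at $z$ supports $K_\tau$. Since $u\ge u_\tau$, \eqref{intsub} gives $\lambda\le\lambda_\tau$. This contradicts $\lambda_0<\lambda$. Hence $\conv K'\subset K$. Exchanging the two solutions, we conclude that $K=K'$ and that this set is convex.
\end{proof}

\end{document}
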